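\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\err}{\operatorname{err}}

\title[Elementary proofs of the Conant--Gannon theorems]
{Elementary proofs of the Conant--Gannon theorems on generic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant and Gannon proved that a type is generically stable exactly when it is
a frequency interpretation measure, that a finitely approximated type need not
be generically stable, and that a definable, finitely satisfiable $\phi$-type
in a simple theory need not be finitely approximated. The two separations rest
on the Erd\H{o}s--Rogers theorem and on the Ne\v{s}et\v{r}il--R\"odl theorem
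for clique-free hypergraphs. We prove all three results, for the same examples
and all values of the parameters, without quoting any theorem of Ramsey
theory. A short recursion replaces the first tool, and a pigeonhole argument
replaces the second.
\end{abstract}

\maketitle

\section{The theorems}

Let $\U$ be a monster model of a complete $L$-theory, let $M\prec\U$ be small,
and write $[n]=\{1,\dots,n\}$. For a global type $p(x)$, a formula $\phi(x;y)$
and a list $\bar a=(a_1,\dots,a_n)$ in $\U^x$, repetitions allowed, put
\[
\err_\phi(\bar a)=\sup_{b\in\U^y}
\Bigl|\,p(\phi(x;b))-\tfrac1n\,|\{i\in[n]:\U\models\phi(a_i;b)\}|\,\Bigr|,
\]
where $p$ is regarded as a $\{0,1\}$-valued measure. The type is
\emph{finitely approximated in $M$} if, for every $L$-formula $\phi$, lists
from $M$ make $\err_\phi$ arbitrarily small. For a $\phi$-type one asks this
for Boolean combinations of instances of $\phi$, and in particular for $\phi$
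itself.

If $p$ is $M$-invariant, a \emph{Morley sequence} in $p$ over $M$ is a
sequence with $a_i\models p|_{Ma_{<i}}$ for all $i$. Its subsequences are
again Morley sequences. The Morley sequences of length $n$ are the
realizations of one complete type over $M$, the restriction of the Morley
power $p^{(n)}$.

Following \cite{PT}, $p$ is \emph{generically stable over $M$} if it is
$M$-invariant and, on each Morley sequence over $M$ of any infinite ordinal
length, each $L(\U)$-formula holds finitely or cofinitely often. Following
\cite{HPS}, an invariant type $p$ is a \emph{frequency interpretation measure
over $M$} if for every $L$-formula $\phi$ there are $L(M)$-formulas
$\theta_n(x_1,\dots,x_n)$ such that $\theta_n\in p^{(n)}$ for all large $n$
and $\sup_{\bar a\models\theta_n}\err_\phi(\bar a)\to0$.

Write $[V]^r$ for the set of $r$-element subsets of $V$. An \emph{$r$-graph}
on $V$ is given by a set of edges in $[V]^r$. A \emph{clique} is a set all of
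whose $r$-element subsets are edges, and \emph{$K_s$-free} means having no
clique of size $s$. For $s>r\ge2$, let $T^r_s$ be the theory of the
Fra\"iss\'e limit of the finite $K_s$-free $r$-graphs. Its edge relation is
written $R$, or $E$ when $r=2$. We use two standard properties of $T^r_s$:
quantifier elimination and the \emph{extension property}. The latter says that
if $A$ is a finite subset of a model, then every finite $K_s$-free extension
of $A$ embeds in that model over $A$.

Here are the three results announced in the abstract of \cite{CG}.

\begin{theorem}[{\cite[Proposition 3.2]{CG}}]\label{A}
For $p\in S_x(\U)$ and $M\prec\U$, the following are equivalent.
\begin{enumerate}
\item[(i)] $p$ is generically stable over $M$.
\item[(ii)] $p$ is $M$-invariant, and on every Morley sequence
$(a_i)_{i<\omega}$ in $p$ over $M$, each formula of $p$ holds for all but
finitely many $i$.
\item[(iii)] $p$ is a frequency interpretation measure over $M$.
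\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.8]{CG}}]\label{B}
Let $s\ge3$ and $\U\models T^2_s$. The complete type $p_E$ determined by
$\{\neg E(x,b)\wedge x\ne b:b\in\U\}$ is finitely approximated in every
$M\prec\U$, but is not generically stable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.13]{CG}}]\label{C}
Let $s>r\ge3$ and $\U\models T^r_s$, and let $\phi(\bar x;y)$ be
\[
\neg R(x_1,\dots,x_{r-1},y)\wedge\bigwedge_{i\ne j}x_i\ne x_j .
\]
The $\phi$-type $p_R=\{\phi(\bar x;b):b\in\U\}$ is definable and is finitely
satisfiable in every $M\prec\U$, but is not finitely approximated.
\end{theorem}

The theories in Theorem~\ref{B} are NSOP \cite{Sh}, and those in
Theorem~\ref{C} are simple \cite{Hr}. These facts play no part in the proofs.

\section{Previous proofs, and what is new}

The statements are due to Conant and Gannon, and our contribution is to the
proofs. Later, Conant, Gannon and Hanson \cite{CGH1} gave further separating
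examples in other theories, including a complete type that is definable and
finitely satisfiable but not finitely approximated. They also showed that the
example with parameterized equivalence relations quoted in
\cite[Section 5.1]{CG} is incorrect, so we do not treat it. They extended
Theorem~\ref{A} to measures in \cite{CGH2,CGH3}. I know of no earlier
simplification of the proofs of Theorems~\ref{B} and~\ref{C}, beyond
substituting later proofs of the combinatorial theorems they quote.

\subsection*{Theorem \ref{C}}
This is the main simplification. The proof in \cite{CG} quotes the
Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR76,NR79}: there is a finite
$K_s$-free $(r-1)$-graph in which every $n$-colouring of the \emph{edges} has
a monochromatic clique of size $s-1$. Even for $(r,s)=(3,4)$ this is the
many-colour version of Folkman's edge theorem \cite{Fo}. The standard
simplified proofs use the partite construction \cite{NR81,HK}. Another route
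is through Ramsey properties of sparse random structures; see \cite{RRS}.

The application only requires colouring the $(r-1)$-sets of an $r$-graph, and
we show that this is much easier. Lemma~\ref{ramsey} reduces the case $(r,s)$
to the case $(r-1,s-1)$ by choosing finitely many representatives and adding a
single vertex. The induction ends at \emph{vertex} colourings of graphs. It
uses no partite amalgamation, no Hales--Jewett theorem, and not even Ramsey's
theorem. It adapts the end-homogeneous sequences of Erd\H{o}s and Rado
\cite{ERa}. The new point is that the representatives can be chosen first, and
the edges through the last vertex prescribed afterwards.

\subsection*{Theorem \ref{B}}
The proof in \cite{CG} quotes the Erd\H{o}s--Rogers theorem \cite{ERo}, which
gives $K_s$-free graphs whose $K_{s-1}$-free vertex sets have vanishing
density. Such graphs can be obtained from isoperimetric inequalities or finite
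geometry \cite{ERo,AK}, or from random hypergraphs by deleting short cycles,
as in \cite{EH}. Lemma~\ref{weights} obtains a weighted version by one
explicit recursion and one count. It also supplies the base case for
Theorem~\ref{C}. The recursion is a variant of Zykov's \cite{Zy}. For $s=3$,
Charbit and Sereni \cite{CS} already showed that Zykov's graphs have unbounded
fractional chromatic number. Our addition is the inequality \eqref{inv}, which
handles every $s$ by the same induction. The graphs are very large, and we do
not recover the polynomial bound of \cite{ERo}; the theorem does not need it.

\subsection*{Theorem \ref{A}}
Here the original proof is already elementary, and the gain is smaller. That
proof quotes a uniform bound on the number of exceptional terms in a Morley
sequence, descends a definition of $p$ to $M$, and interpolates between sample
sizes. We get the bound and the definition over $M$ from one compactness
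argument, and treat all sample sizes at once. A related compactness principle
is \cite[Lemma 2.3]{CGH2}.

\section{Proof of Theorem \ref{A}}

All Morley sequences are in $p$ over $M$.

\smallskip
(i)$\Rightarrow$(ii). Let $\phi(x;b)\in p$. Extend the given Morley sequence
by $\omega$ terms, each realizing $p$ over $M$, $b$ and the earlier terms. On
the extended sequence $\phi(x;b)$ holds infinitely often, hence cofinitely
often.

\smallskip
(ii)$\Rightarrow$(iii). Fix $\phi(x;y)$ and let
$D=\{\tp(b/M):\phi(x;b)\in p\}\subseteq S_y(M)$. Let $P_k$ be the set of types
$\tp(b/M)$ such that $\phi(x;b)$ holds throughout some Morley sequence of
length $k$. Define $N_k$ in the same way using $\neg\phi$. These sets decrease
with $k$, and they are closed, being projections of closed subsets of
$S_{x_1\dots x_ky}(M)$. Realizing $p$ repeatedly over $Mb$ and the earlier
terms shows that
\[
D\subseteq P_k\qquad\text{and}\qquad S_y(M)\setminus D\subseteq N_k .
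\]
If $\tp(b/M)$ lay in every $P_k\cap N_k$, compactness would give two infinite
Morley sequences, one satisfying $\phi(x;b)$ throughout and the other
$\neg\phi(x;b)$. This contradicts (ii). Hence $P_k\cap N_k=\emptyset$ for some
$k$, and for this $k$ both inclusions are equalities. So $D$ is clopen, and is
defined by an $L(M)$-formula $\psi(y)$. Let $\theta_n(x_1,\dots,x_n)$ say:
\begin{center}
for every $y$, fewer than $k$ indices $i$ satisfy
$\neg\bigl(\phi(x_i;y)\leftrightarrow\psi(y)\bigr)$.
\end{center}
The two equalities show that every Morley sequence of length $n$ satisfies
$\theta_n$. Every realization of $\theta_n$ has $\err_\phi\le k/n$.

\smallskip
(iii)$\Rightarrow$(i). Fix $\phi$, and take $n$ such that $\theta_n\in
p^{(n)}$ and all its realizations have $\err_\phi<1/2$. A realization in $M$
decides by majority vote whether $\phi(x;b)\in p$. As $\phi$ is arbitrary, $p$
is $M$-invariant. Any $n$ terms of a Morley sequence, taken in order, realize
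$\theta_n$. So a formula $\phi(x;b)\in p$ fails on fewer than $n$ terms. Since
$p$ is complete, (i) follows. \qed

\section{Proof of Theorem \ref{B}}

For a set $X$ of vertices of a graph, let $\kappa(X)$ be the largest size of a
clique in $X$, with $\kappa(\emptyset)=0$. If the vertices are weighted,
$w(X)$ denotes the total weight of $X$.

\begin{lemma}\label{weights}
Let $s\ge3$ and $\delta>0$. For every $t\ge1$ there is a finite $K_s$-free
graph with positive rational vertex weights, of total weight $t$, such that
\begin{equation}\label{inv}
w(X)\le\kappa(X)+t\delta
\qquad\text{for every $K_{s-1}$-free vertex set $X$.}
\end{equation}
In particular, taking $\delta=1/t$, we can have total weight $t$ while every
$K_{s-1}$-free set has weight at most $s-1$.
\end{lemma}

\begin{proof}
Fix $\delta$ and induct on $t$. For $t=1$ take a single vertex. Suppose $G$
works for $t$. Let $\F$ be the family of its $K_{s-1}$-free vertex sets,
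including $\emptyset$. Put $q=1-1/|\F|$, and choose $m\ge1$ with
$q^{\delta m}\le\delta$.

Take the disjoint union of $m$ copies of $G$, with all weights divided by $m$.
For each $S=(S_1,\dots,S_m)\in\F^m$, add a vertex $v_S$ of weight $|\F|^{-m}$
whose neighbours are the vertices of $S_i$ in the $i$th copy, for all $i$. The
total weight is now $t+1$. Each new vertex has a $K_{s-1}$-free neighbourhood,
so the graph is $K_s$-free.

Let $X$ be a $K_{s-1}$-free set in the new graph, and let $X_i\in\F$ be its
trace on the $i$th copy. Call $i$ \emph{full} if $\kappa(X_i)=\kappa(X)$, and
let $j$ be the number of full indices. By induction, the old vertices of $X$
have weight at most
\[
\frac1m\sum_{i=1}^m\bigl(\kappa(X_i)+t\delta\bigr)
\le\kappa(X)-1+\frac jm+t\delta .
\]
If $v_S\in X$, then $S_i\ne X_i$ for every full $i$, since otherwise $v_S$
would enlarge a largest clique of $X$. So the new vertices of $X$ have weight
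at most $q^j$. Finally, $j/m+q^j\le1+\delta$: both terms are at most $1$, the
first is at most $\delta$ if $j\le\delta m$, and the second is at most
$\delta$ otherwise. Adding gives $w(X)\le\kappa(X)+(t+1)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Embed in $M$ the graph $G$ of Lemma~\ref{weights} with $\delta=1/t$. Let $\bar
a$ list its vertices with multiplicities proportional to their weights.
Consider a formula $\phi(x;y_1,\dots,y_\ell)$ and parameters
$b_1,\dots,b_\ell\in\U$. By quantifier elimination, a vertex that is neither
equal nor adjacent to any $b_i$ realizes the restriction of $p_E$ to these
parameters. The other vertices of $G$ are covered by $\ell$ singletons and
$\ell$ neighbourhoods. Each of these $2\ell$ sets is $K_{s-1}$-free, so
\[
\err_\phi(\bar a)\le 2\ell(s-1)/t .
\]
Letting $t\to\infty$ shows that $p_E$ is finitely approximated in $M$.

A Morley sequence $(a_i)_{i<\omega}$ in $p_E$ over any small model consists of
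distinct, pairwise nonadjacent vertices. By the extension property and
saturation, some $b$ is adjacent to $a_i$ exactly when $i$ is even. So $p_E$
is not generically stable.
\end{proof}

\section{Proof of Theorem \ref{C}}

Both halves of the theorem use the following instance of the extension
property.

\begin{lemma}\label{link}
Let $s>r\ge3$, let $A$ be a finite subset of a model $M\models T^r_s$, and let
$f$ be any map from $A$ to the vertices of a $K_{s-1}$-free $(r-1)$-graph $G$.
There is $v\in M\setminus A$ such that, for all $\sigma\in[A]^{r-1}$,
\[
R(\sigma,v)\iff f(\sigma)\text{ is an edge of }G .
\]
\end{lemma}

\begin{proof}
It suffices to check that adjoining such a vertex to $A$ creates no clique of
size $s$. Such a clique would be $B\cup\{v\}$, where $|B|=s-1$ and $f$ maps
each member of $[B]^{r-1}$ bijectively onto an edge. Since $r-1\ge2$, any two
points of $B$ lie in such a member. So $f$ is injective on $B$, and $f(B)$ is
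a clique of size $s-1$ in $G$, a contradiction.
\end{proof}

\begin{lemma}\label{ramsey}
Let $s>r\ge2$ and $n\ge1$. There is a finite $K_s$-free $r$-graph such that
every $n$-colouring of its $(r-1)$-element vertex sets is constant on
$[Q]^{r-1}$ for some clique $Q$ of size $s-1$.
\end{lemma}

\begin{proof}
Induct on $r$, for all $s$ at once. For $r=2$, use Lemma~\ref{weights} with
$t>n(s-1)$ and $\delta=1/t$. Some colour class has weight greater than $s-1$,
and so contains a clique of size $s-1$.

Let $r\ge3$, and let $G$, with vertex set $[m]$, satisfy the lemma for
$(r-1,s-1,n)$. Fix $M\models T^r_s$. It suffices to find $Q\subseteq M$ for
each colouring $c\colon[M]^{r-1}\to[n]$. Indeed, by compactness of the space
of colourings, one finite subset of $M$ then works for all $c$.

Say that $u,u'\in M\setminus B$ are \emph{alike over $B$} if
\begin{align*}
R(\sigma,u)&\iff R(\sigma,u') &&\text{for all }\sigma\in[B]^{r-1},\\
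c(\tau\cup\{u\})&=c(\tau\cup\{u'\}) &&\text{for all }\tau\in[B]^{r-2}.
\end{align*}
For finite $B$, this equivalence relation has finitely many classes. Choose
finite sets $A_1,\dots,A_m$ in turn, where $A_k\subseteq M\setminus A_{<k}$ is
a set of representatives for the classes over
$A_{<k}=A_1\cup\dots\cup A_{k-1}$.

Apply Lemma~\ref{link} to $A_1\cup\dots\cup A_m$ and the map that sends $A_k$
to $k$, obtaining a vertex $v$. For each $k$, let $a_k\in A_k$ represent the
class of $v$ over $A_{<k}$. Write $a_I=\{a_i:i\in I\}$, and give each
$I\in[[m]]^{r-2}$ the colour $c(a_I\cup\{v\})$. By the choice of $G$, this
colouring is constant on $[J]^{r-2}$ for some clique $J$ of $G$ of size $s-2$.

Put $Q=a_J\cup\{v\}$, a set of size $s-1$. Its $r$-element subsets containing
$v$ are edges, because $J$ is a clique. Its $(r-1)$-element subsets containing
$v$ all have the same colour, by the choice of $J$. In a subset of either size
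that omits $v$, replace the element $a_k$ of largest index by $v$. The other
elements lie in $A_{<k}$, over which $a_k$ and $v$ are alike. So the
replacement changes neither whether an $r$-set is an edge nor the colour of an
$(r-1)$-set. Hence $Q$ is a clique and $c$ is constant on $[Q]^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The type $p_R$ is defined by the formula $y=y$.

Suppose that $\phi(\bar x;b_1)\wedge\dots\wedge\phi(\bar x;b_n)$ has no
solution in $M$. Then we can colour each $\sigma\in[M]^{r-1}$ by an index $i$
such that $R(\sigma,b_i)$ holds. Since $M$ contains a copy of the $r$-graph of
Lemma~\ref{ramsey}, there are a clique $Q\subseteq M$ of size $s-1$ and an
index $i$ with $R(\sigma,b_i)$ for all $\sigma\in[Q]^{r-1}$. Edges have no
repeated vertices, so $b_i\notin Q$. Then $Q\cup\{b_i\}$ is a clique of size
$s$, a contradiction. Thus $p_R$ is finitely satisfiable in $M$.

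The last step is the averaging argument of Erd\H{o}s and Kleitman \cite{EK},
as in \cite{CG}. Take any finite list of tuples from $\U^{r-1}$, and let $A$
be the set of their entries. Choose $f\colon A\to[r-1]$ uniformly at random.
Apply Lemma~\ref{link} in $\U$, with $G$ the single edge $[r-1]$, to get a
vertex $v_f$. A tuple with a repeated entry always fails $\phi(\bar x;v_f)$.
Any other tuple in the list fails it exactly when $f$ is injective on its
entries, which has probability
\[
\varepsilon_r=(r-1)!/(r-1)^{r-1}.
\]
So for some $f$, a proportion at least $\varepsilon_r$ of the list fails the
formula $\phi(\bar x;v_f)\in p_R$. Every list therefore has
$\err_\phi\ge\varepsilon_r$, and $p_R$ is not finitely approximated.
\end{proof}

\end{document}
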